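\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\cub}{\operatorname{cub}}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of the Parameterized and Sublinear Approximations for Boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity of a graph is the least dimension in which it is an intersection graph of axis parallel boxes; using unit cubes instead gives its cubicity. Adiga, Babu and Chandran obtained FPT approximations for boxicity, parameterized by edit distance from a class of bounded boxicity, and polynomial time $o(n)$ factor approximations for boxicity and cubicity. We derive their three main theorems from one elementary lemma about orderings of a small set of vertices. The proof uses no outside results. It also lowers their factor for cubicity by $\log\log n$, to $O(n\sqrt{\log\log n}/\sqrt{\log n})$, with a single representation serving for both parameters.
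\end{abstract}

\section{Introduction}
A \emph{box representation} of a graph $G(V,E)$ is a family of interval graphs on $V$ whose edge sets intersect in exactly $E$. It is a \emph{cube representation} if its members are unit interval graphs, and its \emph{dimension} is the number of members. The least dimensions of such representations are the \emph{boxicity} $\bx(G)$ and the \emph{cubicity} $\cub(G)$, both zero when $G$ is complete. These notions are due to Roberts \cite{Rob}. Clearly $\bx(G)\le\cub(G)$.

Recognizing graphs of boxicity at most two is NP-complete \cite{Kra}. Unless $NP=ZPP$, no polynomial time algorithm approximates boxicity within $n^{1-\epsilon}$, for any fixed $\epsilon>0$ \cite{CLN}. This has led to the study of structural parameters such as vertex cover number, feedback vertex set size and pathwidth \cite{ACS,BCJS}.

Adiga, Babu and Chandran \cite{ABC} used edit distance as the parameter, in the notation of Cai \cite{Cai}. For a graph class $\mathcal F$, a graph is in $\mathcal F+kv$ if deleting at most $k$ vertices puts it in $\mathcal F$. It is in $\mathcal F+k_1e-k_2e$ if deleting at most $k_1$ edges and adding at most $k_2$ edges does so. The set of edited vertices or pairs is a \emph{modulator}. Their method also gave the first $o(n)$ factor approximations for general graphs, which are the subject of the later paper \cite{ABC18}.

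In both papers the argument for a small set $A\subseteq V$ has several stages. The set $V\setminus A$ is made into a clique, and this is shown to at most double the boxicity. The Helly property is used to put interval supergraphs of the new graph into a normal form. The normal forms are enumerated to solve the new instance exactly, with a lemma of Roberts bounding the search. For cubicity, a theorem of Adiga and Chandran \cite{AC} then converts boxes to cubes at a cost of $\log\log n$. We know of no shorter proof in the literature.

\subsection*{Our results}
We prove the three main theorems of \cite{ABC}, the third in a stronger form. In the first two, $\mathcal F$ is a class whose $n$-vertex members have box representations of dimension at most $b$ that can be computed in time $T(n)$. The input $G$ always has $n$ vertices.

\begin{theorem}\label{tv}
From a graph $G\in\mathcal F+kv$ and a modulator of $k$ vertices, one can compute a box representation of $G$ of dimension at most $2\bx(G)+b$ in time $T(n-k)+O(n^2)+n\,2^{O(k^2\log k)}$.
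\end{theorem}

\begin{theorem}\label{te}
From a graph $G\in\mathcal F+k_1e-k_2e$ and a modulator, one can compute a box representation of $G$ of dimension at most $\bx(G)+2b$ in time $T(n)+O(n^2)+2^{O(k^2\log k)}$, where $k=k_1+k_2$.
\end{theorem}

\begin{theorem}\label{tg}
For every graph $G$, one can compute in polynomial time a cube representation of dimension at most
\[
O\!\left(\frac{n\sqrt{\log\log n}}{\sqrt{\log n}}\right)\cdot\bx(G).
\]
\end{theorem}

A cube representation is also a box representation, and $\bx(G)\le\cub(G)$. So Theorem \ref{tg} approximates both parameters within the displayed factor. The factor for cubicity in \cite{ABC,ABC18} is $O(n(\log\log n)^{3/2}/\sqrt{\log n})$.

The simplification comes from not solving an auxiliary boxicity instance. We order the vertices of $A$, put all other vertices in a tie for last place, and compare the resulting interval graphs directly with an optimal representation of $G$ (Lemma \ref{key}). This replaces the clique completion, the normal form and the exact algorithm. Using two partitions of $V$ instead of one then makes the box-to-cube theorem unnecessary.

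\medskip\noindent\textbf{Remarks:}
\begin{itemize}
\item[(1)] The plan of searching exhaustively on sets of about $\sqrt{\log n/\log\log n}$ vertices is from \cite{ABC}. Our factor $2$ has the same left--right origin as theirs. The proof of Theorem \ref{te} is essentially theirs, with Lemma \ref{key} in place of a separate enumeration; we include it for completeness.
\item[(2)] Building an interval supergraph from an ordering is a known idea. For $A=V$, the graph $I_\pi$ below is the graph $\mathcal M(G,\pi)$ of Chandran, Francis and Sivadasan \cite{CFS}. The graph $U_\pi$ of Section \ref{sg} is, up to reflection, their construction in \cite{CFScube}. They apply these to random orderings to get bounds in terms of the maximum degree. Sorting by right end points is classical \cite{Ola}, and Caoduro and Seb\H{o} \cite{CS} use it to describe all minimal interval supergraphs by orderings of $V$. What we add is that orderings of $A$ alone suffice for the theorems above.
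\item[(3)] The corollaries in \cite{ABC} on particular edit distances, poset dimension and threshold dimension use only the statements of the three theorems, so we do not repeat them. We neither use nor reprove their exact algorithm for graphs with a very large clique, or their separate result on cubicity and vertex cover.
\end{itemize}

\section{Prerequisites}
We write $N[v]$ for the set consisting of $v$ and its neighbors in $G$, and take logarithms to base two. Algorithms first build the adjacency matrix, in $O(n^2)$ time. Interval graphs are given by closed intervals. We allow unbounded intervals, since they can be cut off beyond all finite end points. Intervals of a common positive length define a unit interval graph, by scaling.

An interval graph \emph{separates} two vertices if their intervals are disjoint. Thus a family of interval supergraphs of $G$ represents $G$ exactly when each non-edge of $G$ is separated by some member.

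\begin{definition}
Let $A\subseteq V$ with $|A|=k$. A \emph{ranking} of $A$ is a map $\pi$ on $V$ that sends $A$ bijectively to $\{1,\dots,k\}$ and all other vertices to $k+1$. The interval graph $I_\pi$ is given by
\[
v\mapsto[m_\pi(v),\pi(v)],\qquad\text{where } m_\pi(v)=\min_{u\in N[v]}\pi(u).
\]
A set of rankings of $A$ is \emph{sufficient} if every non-edge of $G$ with an end in $A$ is separated by $I_\pi$ for some $\pi$ in the set.
\end{definition}

Each $I_\pi$ is a supergraph of $G$: if $uv\in E$ and $\pi(u)\le\pi(v)$, then the intervals of $u$ and $v$ both contain $\pi(u)$.

\begin{lemma}\label{key}
Let $A\subseteq V$ with $|A|=k\ge1$, and let $d$ be the least size of a sufficient set of rankings of $A$.
\begin{itemize}
\item[(a)] We have $d\le k$ and $d\le2\bx(G)$. If $A=V$, then $d\le\bx(G)$.
\item[(b)] A sufficient set of size $d$ can be found in time $O(k^{k^2+2}\,n)$.
\end{itemize}
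\end{lemma}
\begin{proof}
(a) The graph $I_\pi$ separates $a\in A$ from $v$ whenever
\begin{equation}\label{star}
\pi(a)<\pi(u)\quad\text{for all }u\in N[v].
\end{equation}
A ranking with $\pi(a)=1$ satisfies (\ref{star}) for every non-neighbor $v$ of $a$. Hence $d\le k$.

Next take any interval supergraph of $G$, with intervals $[l(v),r(v)]$, and let $\pi$ rank $A$ in non-decreasing order of $r$. Suppose that $a\in A$ lies to the left of $v$, that is, $r(a)<l(v)$. The interval of each $u\in N[v]$ meets that of $v$, so
\[
r(u)\ge l(v)>r(a).
\]
This gives $\pi(u)>\pi(a)$ if $u\in A$, and otherwise $\pi(u)=k+1>\pi(a)$. So (\ref{star}) holds.

Apply this to each member of an optimal box representation of $G$ and to its mirror image. For every non-edge $av$ with $a\in A$, one of these has $a$ to the left of $v$. The resulting rankings are therefore sufficient, and there are at most $2\bx(G)$ of them. If $A=V$, either end of a non-edge can serve as $a$, so the mirror images are not needed.

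(b) Try all sets of at most $k$ rankings, and keep a smallest sufficient one. There are at most $(k!+1)^k\le2k^{k^2}$ such sets. Each value $m_\pi(v)$ takes $O(k)$ time to compute, and at most $kn$ non-edges have an end in $A$. So testing one set takes $O(k^2n)$ time.\qed
\end{proof}

Ranking each one-element set gives a box representation of dimension $n$ in $O(n^2)$ time. In the next two sections we may therefore assume $b\le n$, so that handling $b$ interval graphs takes $O(n^2)$ time. We may also assume that the modulator is nonempty, since otherwise $G\in\mathcal F$.

\section{FPT Approximation for $\mathcal F+kv$ Graphs}
We prove Theorem \ref{tv}. Let $S$ be the modulator. Lemma \ref{key} with $A=S$ gives, in time $n\,2^{O(k^2\log k)}$, at most $2\bx(G)$ interval supergraphs of $G$ that separate all non-edges with an end in $S$.

In time $T(n-k)$, represent $G\setminus S$ by at most $b$ interval graphs. In each of them, assign the whole real line to every vertex of $S$. These are supergraphs of $G$, and they separate the remaining non-edges.\qed

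\section{FPT Approximation for $\mathcal F+k_1e-k_2e$ Graphs}
We prove Theorem \ref{te}. Let $G'\in\mathcal F$ be the edited graph and let $S$ be the set of ends of the edited pairs. Then $|S|\le2k$, and $G$ and $G'$ agree on every pair not contained in $S$.

Apply Lemma \ref{key} to the graph $G[S]$ with $A=S$. In time $2^{O(k^2\log k)}$ it represents $G[S]$ by at most $\bx(G[S])\le\bx(G)$ interval graphs. Assigning the whole line to the vertices outside $S$ gives supergraphs of $G$ that separate all non-edges inside $S$.

In time $T(n)$, represent $G'$ by at most $b$ interval graphs, and make two copies of each. Extend the intervals of $S$ to $-\infty$ in one copy and to $+\infty$ in the other. Each copy contains $G'$ and has $S$ as a clique, so it contains $G$. A non-edge $uv$ of $G$ with $v\notin S$ is a non-edge of $G'$, so one of the original graphs separates it. In one of the two copies of that graph, the interval of $u$ is unchanged or is extended away from that of $v$. This copy still separates $u$ and $v$. We have used at most $\bx(G)+2b$ graphs in all.\qed

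\section{An Approximation Algorithm for Boxicity and Cubicity}\label{sg}
We prove Theorem \ref{tg}, assuming as we may that $n\ge16$. Let $k$ be the largest integer with $k^{k^2}\le n$, and put $t=\lceil n/k\rceil$. Then $k\ge2$ and $k+1\le k^2\le\log n$. In particular $k\le t$, and by the maximality of $k$,
\begin{equation}\label{size}
\log n<(k+1)^2\log(k+1)\le4k^2\log\log n.
\end{equation}

Label the vertices $0,\dots,n-1$. Partition them once by the value of $\lfloor v/k\rfloor$ and once by the value of $v\bmod t$, and call the $2t$ parts \emph{blocks}. Each block has at most $k$ vertices. Two distinct vertices in the same block of the first partition differ by less than $k\le t$, so the second partition puts them in different blocks. Thus every non-edge has exactly one end in some block.

For each block $A$, use Lemma \ref{key} to find a sufficient set of at most $2\bx(G)$ rankings. This takes $O(k^{k^2+2}n)=O(k^2n^2)$ time per block. For each ranking $\pi$ found, output the unit interval graph $U_\pi$ given by
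\[
v\mapsto
\begin{cases}
[\pi(v)-k,\ \pi(v)] & \text{if } v\in A,\\
[m_\pi(v),\ m_\pi(v)+k] & \text{if } v\notin A.
\end{cases}
\]
The intervals of $I_\pi$ lie in $[1,k+1]$, so each of them has only been extended. Hence $U_\pi$ is a supergraph of $G$. If $I_\pi$ separates $a\in A$ from $v\notin A$, then $\pi(a)<m_\pi(v)$, because $\pi(a)<\pi(v)$. These two end points have not moved, so $U_\pi$ also separates $a$ from $v$.

The output therefore separates every non-edge and is a cube representation of $G$. Its dimension is at most $4\lceil n/k\rceil\bx(G)$, and (\ref{size}) gives the stated bound.\qed

\medskip\noindent\textbf{Remark:}
The construction works for any $k\le\sqrt n$, in time $n^{O(1)}2^{O(k^2\log k)}$. This is polynomial for $k=\lceil c\sqrt{\log n/\log\log n}\,\rceil$ with any constant $c$. For $c=3$ and large $n$, the factor $4\lceil n/k\rceil$ is below the explicit factor $2\lceil n\sqrt{\log\log n/\log n}\,\rceil$ given for boxicity in \cite{ABC18}.

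\end{document}
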